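\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Limit Theorem for Martingale Problems]{A Short Proof of the Limit Theorem \\ for Cylindrical Martingale Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cylindrical Martingale Problem, L\'evy Generator, Limit Theorem, Discounting}

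\begin{document}

\begin{abstract}
We give a short proof of Criens' theorem that weak limits of solutions to cylindrical martingale problems with L\'evy generators solve the limiting problem. Instead of stopping a test process, we discount it at the absolute value of its own drift. This produces a bounded martingale, and the theorem follows by dominated convergence. The proof uses only textbook facts and shows that one of the boundedness hypotheses can be omitted.
\end{abstract}

\maketitle

\section{Introduction}
A cylindrical martingale problem (MP) describes a stochastic evolution equation with L\'evy noise by requiring that the test processes
\begin{equation}\label{eq: test}
f(X) - \int_0^\cdot g(X_s)\,ds, \qquad g = \cK f,
\end{equation}
are local martingales, where \(\cK\) is the generator and \(f\) is a cylindrical function. Criens \cite[Theorem 1]{C20} proved that this property passes to weak limits when the generators converge uniformly on compact sets and the limiting generator has continuous coefficients. The existence, convergence and Feller results of \cite{C20} are built on this theorem. In this article we give a simpler proof of it.

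The difficulty is that \(g\) is unbounded, so that \eqref{eq: test} need not be integrable. In \cite{C20} the test processes are stopped when \(X\) leaves a ball. Exit times and stopped paths are discontinuous in the Skorokhod topology. One therefore has to locate their discontinuities, choose radii for which these are negligible under the limit law, and prove that the stopped test processes are almost surely continuous functions of the path.

These steps can be avoided. Put \(Z \triangleq \exp(-\int_0^\cdot |g(X_s)|\,ds)\). By the product rule, \eqref{eq: test} is a local martingale if and only if
\begin{equation}\label{eq: intro N}
Z f(X) - \int_0^\cdot Z_s\, \big(g - |g| f\big)(X_s)\,ds
\end{equation}
is one. Since \(\int_0^\infty Z_s |g(X_s)|\,ds \leq 1\), the process \eqref{eq: intro N} is bounded by \(\|f\|_\infty + 1\), \emph{whatever the size of \(g\)}. It involves only Lebesgue integrals and the value of the path at a deterministic time, so we can pass to the limit by dominated convergence. The same convergence lemma also gives the equivalence of the various classes of test functions, which \cite{C20} imports from \cite{C19}. Thus no result of \cite{C19,C20} is used.

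Let us compare this with earlier work. For bounded \(g\) the passage to the limit is classical, see \cite{SV} and \cite[Sections 4.5 and 4.8]{EK}, and we use that argument once \eqref{eq: intro N} is available. For unbounded \(g\), exit times at well-chosen levels are used by Kunze \cite[Lemma 4.3]{K} for continuous paths. They also underlie the theorem of Jacod and Shiryaev \cite[Proposition IX.1.17]{JS} on limits of local martingales with bounded jumps, so an appeal to that theorem would only move the analysis of exit times elsewhere. The abstract method of Criens, Pfaffelhuber and Schmidt \cite{CPS} asks for uniform integrability and continuity of the test processes, and it accommodates local problems through stopping. Closest in spirit is the work of Gradinaru and Haugomat \cite{GH} on locally compact state spaces, where a random time change serves as a continuous substitute for stopping.

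The individual tools below are old. Exponential weights as in \eqref{eq: intro N} are the Feynman--Kac, or killing, transformation of a MP, see \cite[Corollary 2.3.3, Lemma 4.3.2]{EK}. Testing with trigonometric functions is also classical, see \cite[Theorem 4.2.1]{SV} and \cite[Theorem II.2.42]{JS}. Our contribution is to use killing at the rate \(|g|\) in place of localization, which we have not found in the literature.

Section \ref{sec: MP} fixes the setting, Section \ref{sec: MR} states the theorem and Section \ref{sec: proofs} contains the proofs. The textbook facts we need are listed in Appendix \ref{app}.

\section{Cylindrical Martingale Problems}\label{sec: MP}
Let \((\B, \|\cdot\|)\) be a real separable Banach space with dual \(\B^*\). We call a function on \(\B\) \emph{locally bounded} if it is bounded on bounded sets. Let \(\Omega\) be the Polish space of c\`adl\`ag paths \(\R_+ \to \B\) with the Skorokhod topology, and let \(X\) be the coordinate process. Martingale properties refer to the filtration \(\cF_t \triangleq \sigma(X_s, s \leq t)\). We fix a bounded Borel map \(h \colon \B \to \B\) and an \(\epsilon_0 > 0\) such that \(h(y) = y\) for \(\|y\| \leq \epsilon_0\).

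The data of a MP are as follows, where \(y^*, z^* \in \B^*\) and \(\epsilon > 0\) are arbitrary:
\begin{enumerate}
\item[(i)] a densely defined linear operator \(A\) on \(\B\), with adjoint \(A^*\);
\item[(ii)] a Borel map \(b \colon \B \to \B\) such that \(\la b(\cdot), y^*\ra\) is locally bounded;
\item[(iii)] positive symmetric operators \(a(x) \colon \B^* \to \B\), \(x \in \B\), such that \(\la a(\cdot) y^*, z^*\ra\) is Borel and locally bounded;
\item[(iv)] a Borel kernel \(K\) on \(\B\) with \(K(\cdot, \{0\}) = 0\) such that
\[
x \mapsto \int \big( \la y, y^*\ra^2 \1_{\{\|y\| \leq \epsilon\}} + \1_{\{\|y\| > \epsilon\}}\big) K(x, dy)
\]
is locally bounded;
\item[(v)] a Borel probability measure \(\eta\) on \(\B\).
\end{enumerate}
These requirements follow from the standing assumptions in \cite[Section 2]{C20}.

A \emph{projection} is a map \(\pi = (\la \cdot, y^*_1\ra, \dots, \la \cdot, y^*_d\ra) \colon \B \to \R^d\) with \(y^*_1, \dots, y^*_d \in D(A^*)\). Let \(C^2_b(\R^d)\) consist of all \(\varphi \in C^2(\R^d)\) with \(\|\varphi\|_{C^2} \triangleq \sup\, (|\varphi| + |\nabla \varphi| + |\nabla^2 \varphi|) < \infty\). For such a \(\varphi\) and \(f = \varphi \circ \pi\), define
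\begin{equation}\label{eq: K}
\begin{split}
\cK f(x) \triangleq{}& \sum_{i} \big(\la x, A^* y^*_i\ra + \la b(x), y^*_i\ra\big) \partial_i \varphi(\pi x) + \frac12 \sum_{i, j} \la a(x) y^*_i, y^*_j\ra\, \partial^2_{ij} \varphi(\pi x) \\
&+ \int \big( \varphi(\pi x + \pi y) - \varphi(\pi x) - \pi h(y) \cdot \nabla \varphi(\pi x)\big) K(x, dy).
\end{split}
\end{equation}
By the chain rule, \(\cK f\) does not depend on the representation of \(f\). By Taylor's formula, the absolute value of the integrand is at most
\begin{equation}\label{eq: maj}
\big(2 + \sup |\pi h|\big)\, \|\varphi\|_{C^2}\, \big( |\pi y|^2 \1_{\{\|y\| \leq \epsilon_0\}} + \1_{\{\|y\| > \epsilon_0\}}\big).
\end{equation}
Hence, by (ii)--(iv), \(\cK f\) is a Borel function and there are finite constants \(c(m, \pi)\) such that
\begin{equation}\label{eq: bound}
\sup_{\|x\| \leq m} |\cK (\varphi \circ \pi)(x)| \leq c(m, \pi)\, \|\varphi\|_{C^2}, \qquad m \in \N.
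\end{equation}
We work with three classes of test functions, in which \(\pi\) ranges over the projections of the appropriate dimension:
\begin{gather*}
\mathcal{C} \triangleq \{\varphi \circ \pi \colon \varphi \in C^2_c(\R^d),\ d \in \N\},\\
\mathcal{D} \triangleq \{\varphi \circ \pi \colon \varphi \in C^2_c(\R)\}, \qquad
\mathcal{B} \triangleq \{\varphi \circ \pi \colon \varphi \in C^2_b(\R)\}.
\end{gather*}

\begin{definition}
A probability measure \(P\) on \(\Omega\) \emph{solves the MP \((A, b, a, K, \eta)\)} if \(P \circ X_0^{-1} = \eta\) and
\[
M^f \triangleq f(X) - f(X_0) - \int_0^\cdot \cK f(X_{s-})\,ds
\]
is a local \(P\)-martingale for every \(f \in \mathcal{C}\).
\end{definition}

\section{The Limit Theorem}\label{sec: MR}
Let \((A, b, a, K, \eta)\) and \((A^n, b^n, a^n, K^n, \eta^n)\), \(n \in \N\), be data as above. We write \(\cK^n\) and \(\mathcal{B}^n\) for the generator and the class \(\mathcal{B}\) of the \(n\)-th problem. The hypotheses are:
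\begin{enumerate}
\item[(M1)] \(\cK f\) is continuous for every \(f \in \mathcal{D}\).
\item[(M2)] For every \(f \in \mathcal{D}\) there are \(f^n \in \mathcal{B}^n\) with \(\sup_n \|f^n\|_\infty < \infty\) such that \(f^n \to f\) and \(\cK^n f^n \to \cK f\) uniformly on compact sets.
\item[(M3)] \(\eta^n \to \eta\) weakly.
\end{enumerate}

\begin{theorem}\label{theo: main}
Assume \textup{(M1)--(M3)}. If \(P^n\) solves the MP \((A^n, b^n, a^n, K^n, \eta^n)\) for each \(n \in \N\) and \(P^n \to P\) weakly, then \(P\) solves the MP \((A, b, a, K, \eta)\).
\end{theorem}

Theorem \ref{theo: main} contains \cite[Theorem 1]{C20}, and it is proved in Section \ref{sec: proof main}. As in \cite[Corollary 1]{C20}, it yields existence and convergence results.

\begin{corollary}
Assume \textup{(M1)--(M3)} and let \((P^n)_{n \in \N}\) be a tight sequence of solutions to the approximating MPs. Then the MP \((A, b, a, K, \eta)\) has a solution. If the solution is unique, it is the weak limit of \((P^n)_{n \in \N}\).
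\end{corollary}
\begin{proof}
By Prohorov's theorem every subsequence has a further weakly convergent subsequence. Its limit is a solution by Theorem \ref{theo: main}.
\end{proof}

\begin{remark}
In \cite{C20} the space \(\B\) is reflexive, and (M2) requires in addition that
\[
\sup_{n \in \N} \sup_{\|x\| \leq m} |\cK^n f^n(x)| < \infty, \qquad m \in \N.
\]
In infinite dimensions this bound is not automatic. On \(\B = \ell^2\), with standard basis \((e_n)\), take \(b^n(x) = n (1 - 2\|x - e_n\|)^+ e_1\) and let all other coefficients vanish. A compact set meets the supports of only finitely many \(b^n\), so our (M2) holds with \(f^n = f\). However, for \(f = \varphi(\la \cdot, e_1\ra)\) and \(n \geq 2\) we have \(\cK^n f(e_n) = n \varphi'(0)\).
\end{remark}

\section{Proofs}\label{sec: proofs}
Call \((f, g)\) a \emph{pair} if \(f \in C_b(\B)\) and \(g \colon \B \to \R\) is Borel and locally bounded. For a probability measure \(P\) on \(\Omega\), let \(\cG(P)\) be the vector space of pairs for which \(f(X) - \int_0^\cdot g(X_s)\,ds\) is a local \(P\)-martingale. A c\`adl\`ag path is bounded on compact intervals and has at most countably many jumps. Thus the integral is finite, and \(M^f\) is a local \(P\)-martingale exactly when \((f, \cK f) \in \cG(P)\).

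\subsection{Discounting}
To a pair \((f, g)\) we attach the processes
\[
Z_t \triangleq \exp\Big( - \int_0^t |g(X_s)|\,ds\Big), \qquad
N_t \triangleq Z_t f(X_t) - \int_0^t Z_s\, \big(g - |g| f\big)(X_s)\,ds.
\]

\begin{lemma}\label{lem: disc}
We have \(|N| \leq \|f\|_\infty + 1\). Moreover, \((f, g) \in \cG(P)\) if and only if \(N\) is a \(P\)-martingale.
\end{lemma}
\begin{proof}
Write \(F = f(X)\) and \(G = g(X)\). Since \(\int_0^t Z_s |G_s|\,ds = 1 - Z_t\),
\[
|N_t| \leq \|f\|_\infty Z_t + (\|f\|_\infty + 1)(1 - Z_t) \leq \|f\|_\infty + 1.
\]
If \(F - \int_0^\cdot G_s\,ds\) is a local martingale, then so is \(N\), by the product rule (Fact \ref{fact: prod}) with \(V = Z\) and \(V' = -|G| Z\). Being bounded, \(N\) is a martingale. Conversely, if \(N\) is a martingale, apply the product rule to \(N\) with \(V = 1/Z\) and \(V' = |G|/Z\). It shows that
\[
F - \int_0^\cdot \big( (G_s - |G_s| F_s) + |G_s| F_s \big)\,ds = F - \int_0^\cdot G_s\,ds
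\]
is a local martingale.
\end{proof}

\begin{lemma}\label{lem: conv}
Let \(Y, Y^1, Y^2, \dots\) be \(\Omega\)-valued random variables on one probability space, with laws \(P, P^1, P^2, \dots\). Let \((f, g)\) be a pair and let \((f^n, g^n) \in \cG(P^n)\) satisfy \(\sup_n \|f^n\|_\infty < \infty\). Suppose that almost surely
\begin{enumerate}
\item[\textup{(a)}] \(\big(Y^n_t, f^n(Y^n_t), g^n(Y^n_t)\big) \to \big(Y_t, f(Y_t), g(Y_t)\big)\) for Lebesgue almost all \(t\);
\item[\textup{(b)}] \(\sup_n \sup_{t \leq T} |g^n(Y^n_t)| < \infty\) for all \(T > 0\).
\end{enumerate}
Then \((f, g) \in \cG(P)\).
\end{lemma}
\begin{proof}
Let \(Z^n, N^n\) be attached to \((f^n, g^n)\). By Fubini's theorem, the set \(D\) of times at which the convergence in (a) holds almost surely has full Lebesgue measure. In particular, it is dense in \(\R_+\). By (a), (b) and dominated convergence in the time integrals, almost surely \(Z^n_t(Y^n) \to Z_t(Y)\) for all \(t\), and then \(N^n_t(Y^n) \to N_t(Y)\) almost surely for each \(t \in D\).

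Take \(s < t\) in \(D\) and \(k = \prod_{i = 1}^l k_i(X_{s_i})\) with \(k_i \in C_b(\B)\) and \(s_i \in D \cap [0, s]\). By Lemma \ref{lem: disc}, \(N^n\) is a \(P^n\)-martingale, with a bound that does not depend on \(n\). Hence bounded convergence gives
\[
E^P\big[ k\, (N_t - N_s)\big] = \lim_{n \to \infty} E\big[ k(Y^n) \big(N^n_t(Y^n) - N^n_s(Y^n)\big)\big] = 0.
\]
The variables \(k\) are closed under products, and they generate \(\cF_s\) because \(X\) is right-continuous. By the monotone class theorem, \(E^P[N_t \,|\, \cF_s] = N_s\). As \(N\) is bounded and right-continuous, this extends to all \(s < t\) by approximating both times from the right within \(D\). Lemma \ref{lem: disc} now gives \((f, g) \in \cG(P)\).
\end{proof}

\subsection{Changing the Test Functions}
\begin{lemma}\label{lem: test}
Let \(P\) be a probability measure on \(\Omega\). If \((f, \cK f) \in \cG(P)\) for all \(f\) in one of the classes \(\mathcal{B}, \mathcal{C}, \mathcal{D}\), then the same holds for the other two.
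\end{lemma}
\begin{proof}
For a projection \(\pi \colon \B \to \R^d\), let \(\cH_\pi\) be the vector space of all \(\varphi \in C^2_b(\R^d)\) with \((\varphi \circ \pi, \cK(\varphi \circ \pi)) \in \cG(P)\). Write \(\varphi_n \rightsquigarrow \varphi\) if \(\varphi \in C^2_b(\R^d)\), \(\sup_n \|\varphi_n\|_{C^2} < \infty\) and \((\varphi_n, \nabla \varphi_n, \nabla^2 \varphi_n) \to (\varphi, \nabla \varphi, \nabla^2 \varphi)\) pointwise. In this case \(\cK(\varphi_n \circ \pi) \to \cK(\varphi \circ \pi)\) pointwise, by dominated convergence with the majorant \eqref{eq: maj}. So \eqref{eq: bound} and Lemma \ref{lem: conv}, with \(Y^n = Y = X\), show that \(\cH_\pi\) is closed under \(\rightsquigarrow\).

\emph{From \(\mathcal{C}\) to \(\mathcal{D}\).} This is the inclusion \(\mathcal{D} \subset \mathcal{C}\).

\emph{From \(\mathcal{D}\) to \(\mathcal{B}\).} If \(\varphi \in C^2_b(\R)\) and \(\chi \in C^2_c(\R)\) equals one near zero, then \(\chi(\cdot/n) \varphi \rightsquigarrow \varphi\).

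\emph{From \(\mathcal{B}\) to \(\mathcal{C}\).} For \(\xi \in \R^d\) and \(\theta \in \R\), the function \(x \mapsto \cos(\xi \cdot \pi x + \theta) = \cos(\la x, \sum_i \xi_i y^*_i\ra + \theta)\) belongs to \(\mathcal{B}\). Thus \(\cH_\pi\) contains all real trigonometric polynomials. By Fej\'er's theorem (Fact \ref{fact: fejer}), it contains every \(C^2\) function that is periodic in each coordinate. Finally, let \(\varphi \in C^2_c(\R^d)\). For large \(n\), let \(\varphi_n\) agree with \(\varphi\) on \([-n, n]^d\) and have period \(2n\) in each coordinate. Then \(\varphi_n \in \cH_\pi\) and \(\varphi_n \rightsquigarrow \varphi\), so \(\varphi \in \cH_\pi\).
\end{proof}

\subsection{Proof of Theorem \ref{theo: main}}\label{sec: proof main}
By Fact \ref{fact: rep}, there are random paths \(Y^n, Y\) with laws \(P^n, P\) such that \(Y^n \to Y\) almost surely in \(\Omega\). By Fact \ref{fact: path}(i), \(Y^n_0 \to Y_0\) almost surely, so (M3) gives \(P \circ X_0^{-1} = \eta\).

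Fix \(f \in \mathcal{D}\), take \(f^n\) from (M2) and put \(g \triangleq \cK f\) and \(g^n \triangleq \cK^n f^n\). Lemma \ref{lem: test}, applied to the \(n\)-th problem, gives \((f^n, g^n) \in \cG(P^n)\). We check the two conditions of Lemma \ref{lem: conv}.

By (M1) and (M2), \(x_n \to x\) implies \(f^n(x_n) \to f(x)\) and \(g^n(x_n) \to g(x)\). Together with Fact \ref{fact: path}(i), this gives (a). On a compact set each \(g^n\) is bounded and the sequence converges uniformly, so it is uniformly bounded there. Together with Fact \ref{fact: path}(ii), this gives (b).

Hence \((f, \cK f) \in \cG(P)\) for all \(f \in \mathcal{D}\), and by Lemma \ref{lem: test} for all \(f \in \mathcal{C}\). \qed

\appendix
\section{Some Textbook Facts}\label{app}

\begin{fact}[Product rule]\label{fact: prod}
Let \(F\) be c\`adl\`ag and adapted with \(F_0\) bounded. Let \(G\) and \(V'\) be progressively measurable with paths bounded on compact intervals, and put \(V = 1 + \int_0^\cdot V'_s\,ds\). If \(L = F - \int_0^\cdot G_s\,ds\) is a local martingale, then so is \(VF - \int_0^\cdot (V_s G_s + V'_s F_s)\,ds\).
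\end{fact}
\begin{proof}
By \cite[Proposition 2.3.2]{EK}, \(VL - V_0 L_0 - \int_0^\cdot L_s\,dV_s\) is a local martingale whenever \(L\) is a right-continuous local martingale and \(V\) is continuous, adapted and of finite variation on compact intervals. Pathwise integration by parts in the product \(V \int_0^\cdot G_s\,ds\) shows that \(VL - \int_0^\cdot L_s\,dV_s\) is the process in the statement.
\end{proof}

\begin{fact}[Skorokhod representation, {\cite[Theorem 3.1.8]{EK}}]\label{fact: rep}
If \(P^n \to P\) weakly on a Polish space, then some probability space carries random variables \(Y^n, Y\) with laws \(P^n, P\) such that \(Y^n \to Y\) almost surely.
\end{fact}

\begin{fact}\label{fact: path}
Let \(\alpha_n \to \alpha\) in \(\Omega\).
\begin{enumerate}
\item[\textup{(i)}] \(\alpha_n(t) \to \alpha(t)\) for \(t = 0\) and at every continuity point of \(\alpha\), hence for all but countably many \(t\).
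\item[\textup{(ii)}] For every \(T > 0\) the set \(\{\alpha_n(t) \colon n \in \N,\, t \leq T\}\) is relatively compact.
\end{enumerate}
\end{fact}
\begin{proof}
For every \(T\) there are increasing bijections \(\lambda_n\) of \(\R_+\) such that \(\lambda_n(t) - t \to 0\) and \(\alpha_n(t) - \alpha(\lambda_n(t)) \to 0\) uniformly in \(t \leq T\), see \cite[Proposition 3.5.3]{EK}. This gives (i). It also shows that, for any \(\epsilon > 0\), all but finitely many of the sets \(\alpha_n([0, T])\) lie within distance \(\epsilon\) of \(\alpha([0, T + 1])\). A c\`adl\`ag path maps compact intervals to totally bounded sets, and (ii) follows.
\end{proof}

\begin{fact}[Fej\'er's theorem]\label{fact: fejer}
If \(\varphi \in C^2(\R^d)\) is periodic in each coordinate, then there are real trigonometric polynomials which converge uniformly to \(\varphi\), together with their derivatives of first and second order.
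\end{fact}
\begin{proof}
The Fej\'er means of a continuous periodic function converge to it uniformly, see \cite[Chapter 3]{Gr}. Being convolutions, they commute with differentiation.
\end{proof}

\end{document}
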